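\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\U{\mathcal{U}}
\def\KG{\operatorname{KG}}
\def\Xind{\operatorname{Xind}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Multicolorings of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stahl conjectured in 1976 that, for $0\leq r<k$, the $(qk-r)$-fold chromatic number of the Kneser graph $\KG(n,k)$ is $qn-2r$. We prove this conjecture for all $n$ and $q$ when $r\leq k/6$. For every Kneser graph, this determines the $m$-fold chromatic number for more than one sixth of the values of $m$. For all $r$, we prove the lower bound $qn-6r$, which reduces the known error term from quadratic in $k$ to linear in $r$. The conjecture remains open in general.

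The proofs rest on counting the color classes that become stars when the coloring is restricted to a subset of the ground set. The first result uses no topology, and we show that the standard topological bounds cannot yield it.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
Let $k\geq 1$ and $n\geq 2k$. The {\em Kneser graph} $\KG(n,k)$ has the $k$-subsets of $[n]$ as vertices, two of them being adjacent when they are disjoint. It is the complement of the line graph of the complete $k$-uniform hypergraph, and its independent sets are the intersecting families. L\'aszl\'o Lov\'asz~\cite{Lo78} proved with the Borsuk--Ulam theorem that
\begin{equation}\label{eq:lovasz}
\chi(\KG(n,k))=n-2k+2.
\end{equation}
When $k=2$, an intersecting family is a star or a triangle. Hamid Reza Daneshpajouh, Fr\'ed\'eric Meunier, and Guilhem Mizrahi~\cite{DMM} showed that playing the stars against the triangles answers several coloring questions by elementary means, including some for which the topological bounds are too weak.

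We apply this point of view, for every $k$, to a question on colorings of Kneser graphs that is older than Lov\'asz's theorem and that topology has not resolved: what happens when each vertex has to receive several colors?

\subsection*{Stahl's conjecture}
An {\em $m$-fold coloring} of a graph $G$ assigns a set of $m$ colors to each vertex, so that adjacent vertices get disjoint sets. The least number of colors in such a coloring is denoted by $\chi_m(G)$. Equivalently, $\chi_m(G)$ is the least $N$ such that $G$ has a homomorphism to $\KG(N,m)$. Knowing the numbers $\chi_m(\KG(n,k))$ thus amounts to knowing which Kneser graphs map to which.

Write $m=qk-r$ with $q\geq 1$ and $0\leq r<k$. Saul Stahl~\cite{St76} proved that
\begin{equation}\label{eq:upper}
\chi_{qk-r}(\KG(n,k))\leq qn-2r.
\end{equation}
His coloring uses $q-1$ copies of each of the $n$ stars, together with a homomorphism from $\KG(n,k)$ to $\KG(n-2r,k-r)$. He conjectured that it is optimal.

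\begin{conjecture}[Stahl~\cite{St76}]
Equality holds in~\eqref{eq:upper} for all $n\geq 2k$, $q\geq 1$, and $0\leq r<k$.
\end{conjecture}

The case $r=0$ follows from the Erd\H{o}s--Ko--Rado theorem, and the case $q=1$ from~\eqref{eq:lovasz}. Stahl settled the cases $n\leq 2k+1$~\cite{St76} and $k\leq 3$~\cite{St98}. The graph $\KG(10,4)$ was treated by Kincses et al.~\cite{KMMOZ}. J\'ozsef Oszt\'enyi~\cite{Os20} obtained cases in which $r$ is at most about $k/(n-2k)$. Jan van den Heuvel and Xinyi Xu~\cite{HX} simplified and extended several of these results, and reduced the conjecture to finitely many cases for each $k$. As far as we know, there was no pair $(k,r)$ with $k\geq 4$ and $r\geq 1$ for which the conjecture had been proved for all $n$ and $q$.

Our main result proves it for more than one sixth of the residues of $m$ modulo $k$, with no restriction on the other parameters.

\begin{theorem}\label{thm:exact}
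If $n\geq 2k$, $q\geq 1$, and $0\leq r\leq k/6$, then
$$\chi_{qk-r}(\KG(n,k))=qn-2r.$$
\end{theorem}

The proof is given in Section~\ref{sec:exact} and uses no topology, even when $q=1$. In that section we also settle the case $r=1$ for all $k$, and we show that for $m\geq k$ the standard topological bounds never improve on the trivial bound $mn/k$.

\subsection*{A lower bound for all multiplicities}
For arbitrary $r$, Stahl~\cite{St98} proved that $\chi_{qk-r}(\KG(n,k))$ is at least $qn-2r-(k^2-3k+4)$, following earlier work by Va\v{s}ek Chv\'atal, Michael Garey, and David Johnson~\cite{CGJ}. We replace the quadratic error term by $4r$. This is an improvement for every $r$ as soon as $k\geq 6$.

\begin{theorem}\label{thm:all}
If $n\geq 2k$, $q\geq 1$, and $0\leq r<k$, then
$$qn-6r\leq\chi_{qk-r}(\KG(n,k))\leq qn-2r.$$
\end{theorem}

The number of colors that can be saved with respect to $qn$ is thus determined, for all values of the parameters, up to a factor of three. The proof is given in Section~\ref{sec:all}. We do not prove the full conjecture. Section~\ref{sec:rem} indicates where our argument stops.

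\subsection*{Stars and non-stars}
The distinction between the color classes that are stars and those that are not is already present in~\cite{CGJ,St98,HX}. It is made there on the whole ground set, and the classes that are not stars are bounded with the Hilton--Milner theorem. This becomes effective only when $n$ is at least of order $k^2$, because for smaller $n$ a class can be very close to a star without being one.

We make the distinction inside subsets of the ground set instead. Section~\ref{sec:stars} contains the two steps. The first is that a subset on which many colors are saved must contain many classes that are not stars. The second is that a class which is often not a star in a random subset is also often absent from a smaller random subset, which saves a color there. Comparing these two facts gives both theorems.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and elementary properties}
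We fix $n\geq 2k$, $q\geq 1$, $0\leq r<k$, and a $(qk-r)$-fold coloring of $\KG(n,k)$ with $N$ colors. The {\em members} of a color are the $k$-sets that receive it. They form an intersecting family. We set
$$D=qn-N.$$
In view of~\eqref{eq:upper}, Theorems~\ref{thm:exact} and~\ref{thm:all} amount to the inequalities $D\leq 2r$ and $D\leq 6r$, respectively.

Let $T\subseteq[n]$. A color {\em appears} in $T$ if one of its members is contained in $T$. A color appearing in $T$ is a {\em star in $T$} if its members contained in $T$ have a common element, called a {\em center}, and it is a {\em non-star in $T$} otherwise. Thus a color is a non-star in $T$ exactly when it appears in $T\setminus\{x\}$ for every $x\in[n]$. When $k=2$, the non-stars in $T$ are the triangles contained in $T$.

We denote by $f(T)$ the number of colors appearing in $T$, and by $z(T)$ the number of non-stars in $T$. The {\em deficiency} of $T$ is
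$$d(T)=q|T|-f(T).$$
Every $k$-set has deficiency $r$. A non-star in $T$ is a non-star in every superset of $T$, so $z$ is nondecreasing with respect to inclusion. Since no color appears in two disjoint sets, we have
\begin{equation}\label{eq:compl}
d(T)+d([n]\setminus T)\geq D.
\end{equation}

We denote by $d_j$ and $z_j$ the averages of $d(T)$ and $z(T)$ over the $j$-subsets $T$ of $[n]$. For a color $c$, let $a_j(c)$ be the proportion of $j$-subsets in which $c$ appears, and let $b_j(c)$ be the proportion of those in which $c$ is a non-star. Since $qj=\frac jn(D+N)$, we have
\begin{equation}\label{eq:avg}
d_j=\frac jn\,D+\sum_c\Big(\frac jn-a_j(c)\Big)\qquad\text{and}\qquad z_j=\sum_c b_j(c).
\end{equation}

\subsection{Intersecting families}
The {\em density} of a family of $i$-subsets of an $M$-set is its cardinality divided by $\binom Mi$. A family is {\em $t$-intersecting} if any two of its sets, distinct or not, have at least $t$ common elements.

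The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} states that, for $i\leq M/2$, an intersecting family of $i$-subsets of an $M$-set has density at most $i/M$. In particular, $a_k(c)\leq k/n$ for every color $c$. Since $d_k=r$, Equation~\eqref{eq:avg} gives
\begin{equation}\label{eq:frac}
D\leq\frac{rn}{k}.
\end{equation}
This is the trivial bound $N\geq mn/k$ mentioned in the introduction.

We also need Katona's intersecting shadow theorem~\cite{Ka64}. Let $1\leq\tau\leq\ell$ and $1\leq g\leq\ell$, with $g+\tau\geq\ell$. If $\A$ is a $\tau$-intersecting family of $\ell$-sets, then the number of $g$-sets contained in a set of $\A$ is at least $|\A|\binom{2\ell-\tau}{g}/\binom{2\ell-\tau}{\ell}$. We use it in the following form.

\begin{lemma}\label{lem:shadow}
Let $1\leq t\leq i<i'<M$ with $i+i'\leq M+t$. Let $\G$ be a $t$-intersecting family of $i$-subsets of an $M$-set, and let $\G'$ be the family of $i'$-subsets that contain a set of $\G$. Their densities $\gamma$ and $\gamma'$ satisfy
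$$\gamma\leq\frac{i(i-1)\cdots(i-t+1)}{i'(i'-1)\cdots(i'-t+1)}\,\gamma'.$$
\end{lemma}

\begin{proof}
Apply Katona's theorem to the complements of the sets of $\G$, with $\ell=M-i$, $\tau=M-2i+t$, and $g=M-i'$. Since $2\ell-\tau=M-t$, we get
$$\frac{|\G'|}{\binom{M-t}{i'-t}}\geq\frac{|\G|}{\binom{M-t}{i-t}}.$$
The conclusion follows from the identity $\binom{M-t}{i-t}/\binom Mi=\frac{i(i-1)\cdots(i-t+1)}{M(M-1)\cdots(M-t+1)}$ and from the same identity for $i'$.
\end{proof}

Finally, we recall the shifting operation; see~\cite{Fr87}. For $x\neq 1$, the {\em $x$-shift} of a family replaces each set $A$ such that $x\in A$ and $1\notin A$ by $(A\setminus\{x\})\cup\{1\}$, unless the latter set is already in the family. It preserves the cardinality of the family and those of its sets. Suppose that every set of a family $\A$ shares at least $t$ elements with every set of a family $\B$, possibly equal to $\A$. Then this remains true after the same shift has been applied to both.

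\section{Stars and non-stars}\label{sec:stars}

\subsection{A single subset}
The first lemma shows that a subset with few non-stars has a small deficiency. We set
$$\rho=\frac{r}{k-r}.$$

\begin{lemma}\label{lem:subset}
Let $T$ be a subset of $[n]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{few} If $|T|\geq k$ and $z(T)<k-r$, then $d(T)\leq r$.
\item\label{elem} If $|T|\geq 2k$, then $d(T)\leq r+\rho\,z(T)$.
\item\label{top} If $|T|\geq 2k$, then $d(T)\leq 2r+z(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one center for each color that is a star in $T$. For $x\in T$, define the {\em weight} $u(x)$ as $q$ minus the number of stars whose chosen center is $x$. For $S\subseteq T$, let $u(S)$ be the total weight of $S$. The weights are integers, and
\begin{equation}\label{eq:total}
u(T)=q|T|-\big(f(T)-z(T)\big)=d(T)+z(T).
\end{equation}
Let $A$ be a $k$-subset of $T$, and let $y(A)$ be the number of non-stars in $T$ that have $A$ as a member. Each of the other colors of $A$ is a star in $T$ whose center lies in $A$. Hence $qk-r\leq qk-u(A)+y(A)$, that is,
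\begin{equation}\label{eq:weight}
u(A)\leq r+y(A).
\end{equation}

We prove~\ref{few}. Let $A$ consist of $k$ elements of $T$ with the largest weights. By~\eqref{eq:weight}, we have $u(A)\leq r+z(T)<k$. Some element of $A$ has thus a nonpositive weight, and so does every element of $T\setminus A$. It follows that $u(T)\leq u(A)\leq r+z(T)$, and~\eqref{eq:total} gives $d(T)\leq r$.

Suppose now that $|T|\geq 2k$. If more than $2k$ elements of $T$ have a positive weight, let $S$ be the set of these elements. Otherwise, let $S$ consist of $2k$ elements with the largest weights. In both cases, $s=|S|$ is at least $2k$, and $u(T)\leq u(S)$. By the Erd\H{o}s--Ko--Rado theorem, at most a fraction $k/s$ of the $k$-subsets of $S$ are members of any given color. Averaging~\eqref{eq:weight} over these subsets gives
\begin{equation}\label{eq:S}
u(S)\leq\frac{rs}{k}+z(T),\qquad\text{and hence}\qquad d(T)\leq\frac{rs}{k}.
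\end{equation}

We prove~\ref{elem}. By~\ref{few}, we may assume that $z(T)\geq k-r$, so that $\rho\,z(T)\geq r$. If $s=2k$, then $d(T)\leq 2r\leq r+\rho\,z(T)$. If $s>2k$, then $s\leq u(S)$, and~\eqref{eq:S} gives first $s\leq kz(T)/(k-r)$, and then $d(T)\leq\rho\,z(T)$.

We prove~\ref{top}. If $s=2k$, then $d(T)\leq 2r$. If $s>2k$, then every $k$-subset $A$ of $S$ has weight at least $k$, so $y(A)\geq k-r$ by~\eqref{eq:weight}. The non-stars in $T$ thus provide a homomorphism from $\KG(s,k)$ to $\KG(z(T),k-r)$. By~\eqref{eq:lovasz}, we have $s-2k+2\leq z(T)-2(k-r)+2$. Together with~\eqref{eq:S}, this gives $d(T)\leq s\leq 2r+z(T)$.
\end{proof}

Item~\ref{top} is the only place where the proofs of Theorems~\ref{thm:exact} and~\ref{thm:all} use Lov\'asz's theorem. It is not needed for Theorem~\ref{thm:exact}, and it follows from Item~\ref{elem} when $r\leq k/2$.

\subsection{A random subset}
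The second lemma is a stability version of the Erd\H{o}s--Ko--Rado theorem. It is in the spirit of the inequalities between the size of an intersecting family and its distance to a star due to Peter Frankl~\cite{Fr87b} and to Andrey Kupavskii and Dmitriy Zakharov~\cite{KZ}. Its proof is modeled on Katona's derivation of the Erd\H{o}s--Ko--Rado theorem from his shadow theorem.

For $2\leq j<n/2$, we set
$$\alpha_j=\frac{j(n-2j)}{n(n-j-1)}\qquad\text{and}\qquad\beta_j=\frac{j(j-1)(j-2)}{(n-j)(n-j-1)(n-j-2)}.$$
With $p=j/n$, we have
\begin{equation}\label{eq:ab}
\alpha_j\geq\frac{p(1-2p)}{1-p}\qquad\text{and}\qquad\beta_j\leq\frac{p^3}{(1-p)^3}.
\end{equation}

\begin{lemma}\label{lem:random}
For every color $c$ and every $j$ with $2\leq j<n/2$, we have
$$b_j(c)\leq\beta_j\,b_{n-j}(c)\qquad\text{and}\qquad\frac jn-a_j(c)\geq\alpha_j\,b_{n-j}(c).$$
\end{lemma}

\begin{proof}
We prove the first inequality. Suppose that $c$ is a non-star in both $T$ and $T'$. If $T\cap T'\subseteq\{x,x'\}$, then $c$ appears in the disjoint sets $T\setminus\{x\}$ and $T'\setminus\{x'\}$, which is impossible. The sets in which $c$ is a non-star thus form a $3$-intersecting family, and this family is closed under taking supersets. If $j=2$, then $b_j(c)=0$. If $j\geq 3$, we apply Lemma~\ref{lem:shadow} with $M=n$, $t=3$, $i=j$, and $i'=n-j$.

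We prove the second inequality. Let $\A$ be the family of $j$-sets in which $c$ appears, and let $\B$ be the family of $(n-j)$-sets in which $c$ is a non-star. Their densities are $a_j(c)$ and $b_{n-j}(c)$. They have the following two properties:
\begin{itemize}
\item the family $\A$ is intersecting;
\item $|A\cap B|\geq 2$ for all $A\in\A$ and $B\in\B$.
\end{itemize}
Indeed, if $A\cap B\subseteq\{x\}$, then $c$ appears in the disjoint sets $A$ and $B\setminus\{x\}$.

We apply $x$-shifts to both families simultaneously until no $x$-shift modifies $\A$. This happens after finitely many steps, since each modification increases the number of sets of $\A$ that contain $1$. The densities and the two properties are preserved, and we keep the names $\A$ and $\B$.

Let $V=[n]\setminus\{1\}$, and let $\A_0$ be the family of sets of $\A$ contained in $V$. This family is $2$-intersecting. Indeed, if $A,A'\in\A_0$ had only the element $x$ in common, then $(A\setminus\{x\})\cup\{1\}$ would be a set of $\A$ disjoint from $A'$.

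Let $\U$ be the family of $(n-j)$-subsets $U$ of $V$ such that $[n]\setminus U\notin\A$. Denote by $\gamma$ and $\eta$ the densities of $\A_0$ and $\U$ as families of subsets of $V$. Among the $j$-sets containing $1$, the proportion of those in $\A$ is $1-\eta$. Therefore
$$a_j(c)=\frac jn(1-\eta)+\frac{n-j}{n}\,\gamma.$$
Since $\A$ is intersecting, every $(n-j)$-subset of $V$ that contains a set of $\A_0$ belongs to $\U$. Lemma~\ref{lem:shadow}, with $M=n-1$, $t=2$, $i=j$, and $i'=n-j$, gives $\gamma\leq\frac{j(j-1)}{(n-j)(n-j-1)}\eta$. Hence
$$\frac jn-a_j(c)\geq\frac jn\Big(1-\frac{j-1}{n-j-1}\Big)\eta=\alpha_j\,\eta.$$

It remains to check that $\eta\geq b_{n-j}(c)$. Pick an $(n-j)$-subset $B$ of $[n]$ uniformly at random. If $1\notin B$, let $U=B$. Otherwise, let $U$ be obtained from $B$ by replacing $1$ by a uniformly random element outside $B$. By symmetry, $U$ is uniformly distributed among the $(n-j)$-subsets of $V$. The sets $B$ and $[n]\setminus U$ have no common element except possibly $1$. So $B\in\B$ implies $U\in\U$, as required.
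\end{proof}

Summing over all colors and using~\eqref{eq:avg}, we get, for $2\leq j<n/2$,
\begin{equation}\label{eq:main}
d_j\geq\frac jn\,D+\alpha_j\,z_{n-j}\qquad\text{and}\qquad z_j\leq\beta_j\,z_{n-j}.
\end{equation}

\section{Cases of tightness of Stahl's bound}\label{sec:exact}

\subsection{Proof of Theorem~\ref{thm:exact}}
We first show that a counterexample to the conjecture has many non-stars.

\begin{lemma}\label{lem:many}
If $D>2r$ and $k\leq j<n/2$, then $z_{n-j}\geq(1-j/n)(k-r)$.
\end{lemma}

\begin{proof}
Let $\J$ be the family of $j$-sets $J$ such that $z([n]\setminus J)<k-r$. Suppose that $J,J'\in\J$ are disjoint. Then $J\subseteq[n]\setminus J'$, so $z(J)<k-r$. By Lemma~\ref{lem:subset}, Item~\ref{few}, both $J$ and $[n]\setminus J$ have deficiency at most $r$. Then~\eqref{eq:compl} gives $D\leq 2r$, a contradiction.

The family $\J$ is thus intersecting, and its density is at most $j/n$. So at least a fraction $1-j/n$ of the $(n-j)$-sets $T$ satisfy $z(T)\geq k-r$.
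\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $D>2r$. By~\eqref{eq:frac}, we have $r\geq 1$ and $n>2k$. The assumption $r\leq k/6$ gives $k\geq 6$ and $k-r\geq 5r$. Let $k\leq j<n/2$ and $p=j/n$. By Lemma~\ref{lem:many} and~\eqref{eq:ab}, we have
\begin{equation}\label{eq:az}
\alpha_j\,z_{n-j}\geq p(1-2p)(k-r)\geq 5p(1-2p)\,r.
\end{equation}

Consider first the case $n\leq 5k$. We take $j=k$, so that $p\geq 1/5$. By~\eqref{eq:main} and~\eqref{eq:az}, we get
$$r=d_k>2pr+(1-2p)r=r,$$
a contradiction.

Consider now the case $n>5k$. We take $j=\lfloor 2n/5\rfloor$, so that $j\geq 2k$. Since $n\geq 20$, we have $9/25\leq p\leq 2/5$. By~\eqref{eq:ab},
\begin{equation}\label{eq:ratio}
\frac{\beta_j}{\alpha_j}\leq\frac{p^2}{(1-p)^2(1-2p)}\leq\frac{20}{9},
\end{equation}
because the middle term increases with $p$ and equals $20/9$ at $p=2/5$. We average Lemma~\ref{lem:subset}, Item~\ref{elem}, over the $j$-sets, and we use~\eqref{eq:main} together with $\rho\leq 1/5$. This gives
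$$2pr+\alpha_j\,z_{n-j}<d_j\leq r+\rho\,z_j\leq r+\frac 49\,\alpha_j\,z_{n-j}.$$
With~\eqref{eq:az}, it follows that
$$(1-2p)r>\frac 59\,\alpha_j\,z_{n-j}\geq\frac{25}{9}\,p(1-2p)r\geq(1-2p)r,$$
which is again a contradiction.
\end{proof}

\subsection{The case \texorpdfstring{$r=1$}{r=1}}
For small $r$, something is gained by using $D\geq 2r+1$ in place of $D>2r$. This is enough to settle the first nonzero residue completely.

\begin{proposition}
For all $k\geq 2$, $n\geq 2k$, and $q\geq 1$, we have $\chi_{qk-1}(\KG(n,k))=qn-2$.
\end{proposition}

\begin{proof}
The cases $k\leq 3$ are due to Stahl~\cite{St98}, and the cases $k\geq 6$ are covered by Theorem~\ref{thm:exact}. Let $k\in\{4,5\}$, and suppose that $D\geq 3$.

If $n\geq 5k$, take $j=\lfloor 2n/5\rfloor\geq 2k$. We have again $9/25\leq j/n\leq 2/5$, so~\eqref{eq:ratio} holds. Since $\rho\leq 1/3$, this gives $\rho\beta_j\leq\alpha_j$. By~\eqref{eq:main} and Lemma~\ref{lem:subset}, Item~\ref{elem}, we get
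$$d_j>1+\alpha_j\,z_{n-j}\geq 1+\rho\,z_j\geq d_j,$$
a contradiction.

If $n<5k$, let $p=k/n$. By~\eqref{eq:frac}, we have $p\leq 1/3$. By~\eqref{eq:main} and Lemma~\ref{lem:many},
$$1=d_k\geq 3p+(k-1)\,\frac{n-k}{n-k-1}\,p(1-2p).$$
For $k=5$, the right-hand side is at least $3p+4p(1-2p)$, and $p>1/5$. For $k=4$, it is at least $3p+\frac{45}{14}p(1-2p)$, and $p\geq 4/19$. These two functions of $p$ increase on $[0,1/3]$. They take the values $27/25$ at $p=1/5$ and $2586/2527$ at $p=4/19$, respectively. Both values exceed $1$, a contradiction.
\end{proof}

\subsection{Comparison with the topological bounds}
The number $\chi_m(\KG(n,k))$ is the chromatic number of the graph $\KG(n,k)[K_m]$, obtained by replacing each vertex by a clique of size $m$ and each edge by a complete bipartite graph. The topological method can thus be applied to it. P\'eter Csorba and Oszt\'enyi~\cite{CO} showed that, for large $m$, the bound coming from the box complex falls short of Stahl's conjecture.

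The strongest of the standard topological bounds is the cross-index bound $\Xind(\Hom(K_2,G))+2$; see~\cite{STZ,DM}. We only need the following property, due to G\'abor Simonyi, Claude Tardif, and Ambrus Zsb\'an~\cite{STZ}. Suppose that this bound equals $t$. Then, in every proper coloring of $G$ with linearly ordered colors, there are vertices $v_1,\ldots,v_t$ with increasing colors such that $v_i$ and $v_{i'}$ are adjacent whenever $i-i'$ is odd. As in~\cite{DMM}, we use this property to bound the cross-index from above.

\begin{proposition}
If $m\geq k$ and $G=\KG(n,k)[K_m]$, then $\Xind(\Hom(K_2,G))+2\leq mn/k$.
\end{proposition}

\begin{proof}
The colors are the pairs in $[n]\times[q]$, where $q=\lceil m/k\rceil$, ordered lexicographically. We give distinct colors from $A\times[q]$ to the $m$ copies of each $k$-set $A$. This is a proper coloring. Let $v_1,\ldots,v_t$ be as above.

Call a $k$-set {\em split} if it has a copy $v_i$ with $i$ odd and a copy $v_{i'}$ with $i'$ even. A split set is disjoint from every other $k$-set that has a copy in the sequence. In particular, the split sets are pairwise disjoint, and their number $s$ is at most $n/k$. Their copies account for at most $sm$ terms.

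Each remaining term has a color in $\{x\}\times[q]$ for some $x$ outside the split sets. For a given such $x$, there is at most one such term. Otherwise, there would be two consecutive ones. They would be adjacent copies of sets containing $x$, hence copies of the same set, and this set would be split. Therefore $t\leq sm+n-sk\leq mn/k$.
\end{proof}

For $q\geq 2$, these topological bounds thus give nothing beyond~\eqref{eq:frac}. In particular, they yield neither Theorem~\ref{thm:exact} nor Theorem~\ref{thm:all}.

\section{Arbitrary multiplicities}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We have to prove that $D\leq 6r$. This follows from~\eqref{eq:frac} if $r=0$ or if $n\leq 6k$. We may thus assume that $k\geq 2$ and $n>6k$, so that $n\geq 13$. If $n=13$, then $k=2$ and $r=1$, and~\eqref{eq:frac} gives $D\leq 6$ because $D$ is an integer.

Assume now that $n\geq 14$, and let $j=\lceil n/3\rceil$. We have $2k\leq j<n/2$ and
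$$\frac{\beta_j}{\alpha_j}=\frac{n(j-1)(j-2)}{(n-j)(n-j-2)(n-2j)}.$$
According to whether $n$ is $3j$, $3j-1$, or $3j-2$, this ratio equals
$$\frac{3(j-2)}{4j},\qquad\frac{(3j-1)(j-2)}{(2j-1)(2j-3)},\qquad\text{or}\qquad\frac{3j-2}{4(j-2)}.$$
The first two values are smaller than $1$. In the third case we have $j\geq 6$, and the value is at most $1$. Hence $\beta_j\leq\alpha_j$.

We average Lemma~\ref{lem:subset}, Item~\ref{top}, over the $j$-sets, and we use~\eqref{eq:main}. This gives
$$\frac jn\,D+\alpha_j\,z_{n-j}\leq d_j\leq 2r+z_j\leq 2r+\alpha_j\,z_{n-j}.$$
Therefore $D\leq 2rn/j\leq 6r$.
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection{The remaining cases}
We have not tried to optimize the constants in Theorems~\ref{thm:exact} and~\ref{thm:all}, but we do not expect that doing so would give the whole conjecture. The proof of Theorem~\ref{thm:exact} looks for a set with deficiency larger than $r$ and with fewer than $k-r$ non-stars. The threshold $k-r$ in Lemma~\ref{lem:subset}, Item~\ref{few}, cannot be raised. Indeed, let $k\geq 2$ and $q=1$, let $T$ have $k+1$ elements, and give the same $k-r$ colors to all its $k$-subsets. Then $z(T)=k-r$ and $d(T)=r+1$.

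When $r=k-1$, the argument would thus need a set with no non-star at all, whereas averaging only bounds the number of non-stars by a multiple of $r$. In this case the conjecture contains Lov\'asz's theorem. A proof for all $r$ will probably have to combine the restriction to subsets with a more substantial use of topology than the one made in Lemma~\ref{lem:subset}, Item~\ref{top}.

\end{document}
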